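# A short proof of Hara's tilting theorem for the Abuaf–Ueda flop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara constructed four pairs of tilting bundles on the two sides of the seven-dimensional flop of type $G_2$. They give derived equivalences and non-commutative crepant resolutions. We give a short proof of the full theorem, for the same bundles. We check Ext-vanishing on one side and generation on the other, and show that each property crosses the flop. The proof uses no Borel–Bott–Weil theorem, no mutations, and no prior knowledge of the derived category of the $G_2$-Grassmannian.

## 1. The theorem

We work over $\mathbb C$. Let $\mathbb O$ be the complex octonions and $V\subset\mathbb O$ the seven-dimensional space of imaginary octonions. A subspace of $V$ is *null* if the product vanishes identically on it. The three flag varieties of $G_2$ are (see [A]):

- the quadric $\mathbf Q\subset\mathbb P(V)$ of null lines $\ell$, of dimension 5;
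- the $G_2$-Grassmannian $\mathbf G$ of null planes $\Pi$, of dimension 5;
- the variety $\mathbf F$ of null flags $\ell\subset\Pi$, of dimension 6.

The projections $p:\mathbf F\to\mathbf G$ and $q:\mathbf F\to\mathbf Q$ are $\mathbb P^1$-bundles. The line bundle $\mathcal O(a,b)=p^*\mathcal O(a)\otimes q^*\mathcal O(b)$ has degree $b$ on the fibres of $p$ and degree $a$ on those of $q$. It is ample for $a,b>0$. We put $L=\mathcal O(1,1)$. The canonical bundles are
$$\omega_{\mathbf G}=\mathcal O(-3),\qquad \omega_{\mathbf Q}=\mathcal O(-5),\qquad \omega_{\mathbf F}=L^{-2}.$$

Let $R$ be the tautological rank two bundle on $\mathbf G$, so that $R^\vee\cong R(1)$. Let $S$ be the rank four spinor bundle on $\mathbf Q$, so that $S^\vee\cong S(1)$ [O]. Its fibre at $\ell$ is the kernel of Clifford multiplication by $\ell$ on the spin module. Since $v(vz)=v^2z$, the spin module is $\mathbb O$ with $V$ acting by left multiplication. Thus
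$$S_\ell=\{z\in\mathbb O:\ell z=0\}.$$

Consider the total spaces
$$Y_+=\operatorname{Tot}((p_*L)^\vee)\xrightarrow{\pi_+}\mathbf G,\qquad Y_-=\operatorname{Tot}((q_*L)^\vee)\xrightarrow{\pi_-}\mathbf Q,\qquad Y=\operatorname{Tot}(L^{-1})\xrightarrow{\pi}\mathbf F.$$
Here $p_*L=R^\vee(1)$. The natural maps $\sigma_\pm:Y\to Y_\pm$, lying over $p$ and $q$, are the blow-ups of the zero sections. Their common exceptional divisor $E$ is the zero section of $Y$, and $\mathcal O(E)=\pi^*L^{-1}$.

Both $Y_\pm$ are small projective resolutions of the cone
$$X=\operatorname{Spec}A,\qquad A=\bigoplus_{k\ge0}H^0(\mathbf F,L^k).$$
The map $Y_+\dashrightarrow Y_-$ is the *Abuaf–Ueda flop*. The open set $U=Y\setminus E$ is also the complement of the zero section in $Y_\pm$, and of the vertex $\mathfrak m$ in $X$.

On $Y_\pm$ we write $\mathcal O(a)=\pi_\pm^*\mathcal O(a)$ and $\mathcal N=\mathcal O(-1)\oplus\mathcal O\oplus\mathcal O(1)$. We put $\mathcal R=\pi_+^*R$ and $\mathcal S=\pi_-^*S$.

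A vector bundle $T$ on a variety $Z$ *generates* if $\operatorname{RHom}(T,K)=0$ implies $K=0$ for $K\in D(\operatorname{Qcoh}Z)$. It is *tilting* if in addition $\operatorname{Ext}^{>0}(T,T)=0$. A *non-commutative crepant resolution* (NCCR) of $A$ is an algebra $\operatorname{End}_A(M)$, with $M\ne0$ reflexive, that has finite global dimension and is maximal Cohen–Macaulay over $A$ [V].

**Theorem** (Hara [H1]). *Up to a scalar there are unique non-split extensions*
$$0\to\mathcal R(-1)\to\Sigma\to\mathcal R(1)\to0\ \text{ on }Y_+,\qquad 0\to\mathcal O(-2)\to\mathcal P\to\mathcal O(1)\to0\ \text{ on }Y_-.$$
*Let $(T_+,T_-)$ be any row of the following table.*

| | $T_+$ | $T_-$ |
|---|---|---|
| ♣ | $\mathcal N\oplus\mathcal R\oplus\mathcal R(1)\oplus\Sigma(1)$ | $\mathcal N\oplus\mathcal P(1)\oplus\mathcal P\oplus\mathcal S$ |
| ♦ | $\mathcal N\oplus\mathcal R(1)\oplus\mathcal R(2)\oplus\Sigma(1)$ | $\mathcal N\oplus\mathcal P\oplus\mathcal P(-1)\oplus\mathcal S$ |
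| ♠ | $\mathcal N\oplus\mathcal R\oplus\mathcal R(1)\oplus\Sigma$ | $\mathcal N\oplus\mathcal P(1)\oplus\mathcal P\oplus\mathcal S(1)$ |
| ♥ | $\mathcal N\oplus\mathcal R(-1)\oplus\mathcal R\oplus\Sigma$ | $\mathcal N\oplus\mathcal P(2)\oplus\mathcal P(1)\oplus\mathcal S(1)$ |

*Then $T_\pm$ are tilting bundles and $T_+|_U\cong T_-|_U$. The algebra $\Lambda=\operatorname{End}(T_+)\cong\operatorname{End}(T_-)$ is an NCCR of $A$. The functors*
$$\operatorname{RHom}(T_\pm,-)\otimes^{\mathbf L}_\Lambda T_\mp:\ D^b(Y_\pm)\to D^b(Y_\mp)$$
*are mutually quasi-inverse equivalences.*

## 2. Earlier proofs, and what is new

I know of two earlier proofs that $D^b(Y_+)\simeq D^b(Y_-)$.

Ueda [U] gave the first. He compares two semiorthogonal decompositions of $D^b(Y)$ by a sequence of mutations, as Kuznetsov [K2] did for the associated Calabi–Yau threefolds. This uses the full exceptional collections of Kapranov on $\mathbf Q$ [Ka] and of Kuznetsov on $\mathbf G$ [K1]. It does not produce tilting bundles or an NCCR.

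Hara [H1] proved the theorem above. He uses both exceptional collections, and the Borel–Bott–Weil theorem on both $\mathbf G$ and $\mathbf Q$. He also quotes sequence (4) below, which Kuznetsov [K2] obtained using mutations (see also [GPPS, §8]). The longest part of his proof is a case-by-case computation of Ext groups on $Y_-$. It includes three spectral sequence arguments involving $R^1\sigma_{+*}\mathcal O(2E)$ and $R^1\sigma_{+*}\mathcal O(3E)$.

Only the proof in this paper is new. It is simpler in four ways.

1. **The Ext computation on $Y_-$ is replaced by a formal argument.** Vanishing on $Y_+$ makes $\Lambda$ Cohen–Macaulay, which gives vanishing on $U$. The groups we need on $Y_-$ are the non-negatively graded parts of the corresponding groups on $U$, so they vanish too. This is the main point (Step 3).
2. **Kuznetsov's description of $D^b(\mathbf G)$ is not needed.** Generation passes from $Y_-$ to $Y_+$ (Step 4). The fullness of his collection becomes a corollary.
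3. **Sequence (4) is proved in a few lines**, from the inclusion $\Pi\subset S_\ell$ (Step 1).
4. **No roots or Weyl group appear.** After Kodaira vanishing, the computation on $Y_+$ reduces to six line bundles on $\mathbf F$ (Step 2).

Several ideas are borrowed. Matching tilting bundles on $U$ is the strategy of Segal [S] for the Abuaf flop. The bundles, their description as direct images, and the removal of an $\operatorname{Ext}^1$ by an extension are in [H1]. Using $\mathbb P^1$-fibrations in place of Bott's theorem goes back to Demazure [D]. Step 4 is the indecomposability argument familiar from [BKR] and [V]. For the flop of type $D_4$, Hara [H2] also compares cohomology with that of the common open set, using a codimension bound. In our case that bound gives an isomorphism only on $H^0$, whereas the grading gives an injection in every degree.

## 3. Standard facts

Besides Kodaira vanishing and Serre duality, we use the following. Here $Z$ is a smooth variety, projective over an affine variety, and $\langle T\rangle$ is the smallest thick subcategory of $D^b(Z)$ containing $T$.

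**Generation.** A bundle $T$ generates if and only if $\langle T\rangle=D^b(Z)$ [BV]. In particular the dual of a tilting bundle is tilting. The powers of an ample line bundle jointly generate. By adjunction, the pull-back of a generator along an affine morphism generates.

**Tilting** [HV, Theorem 7.6]. If $T$ is tilting on $Z$, then $\Lambda=\operatorname{End}(T)$ has finite global dimension. Moreover $\operatorname{RHom}(T,-):D^b(Z)\to D^b(\operatorname{mod}\Lambda)$ is an equivalence with quasi-inverse $-\otimes^{\mathbf L}_\Lambda T$.

**Kapranov's theorem** [Ka]. For $0\le j\le4$, the bundles $S,\mathcal O(-j),\dots,\mathcal O(4-j)$ together generate on $\mathbf Q$. These are the full exceptional collection $(S,\mathcal O,\dots,\mathcal O(4))$ and its rotations by the Serre functor.

**Duality.** The normal seven-dimensional ring $A$ is Gorenstein, because $H^i(\mathbf F,L^k)=0$ for $0<i<6$ and all $k$, and $\omega_{\mathbf F}=L^{-2}$. The resolution $Y_+\to X$ is small, hence crepant. So for $K,K'\in D^b(Y_+)$, Grothendieck duality reads
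$$\operatorname{RHom}(K',K)\cong\operatorname{RHom}_A(\operatorname{RHom}(K,K'),A).\tag{1}$$

**The grading.** Over $\mathbf F$, the schemes $Y$ and $U$ are the relative spectra of $\bigoplus_{k\ge0}L^k$ and $\bigoplus_{k\in\mathbb Z}L^k$. Hence for every bundle $M$ on $\mathbf F$ and every $i$,
$$H^i(Y,\pi^*M)=\bigoplus_{k\ge0}H^i(\mathbf F,M\otimes L^k)\ \subset\ \bigoplus_{k\in\mathbb Z}H^i(\mathbf F,M\otimes L^k)=H^i(U,\pi^*M).\tag{2}$$

## 4. Proof of the theorem

### Step 1. The bundles

**Lemma 1.** *On $\mathbf F$ there are non-split exact sequences*
$$0\to q^*\mathcal O(-1)\to p^*R\to q^*\mathcal O(2)\otimes L^{-1}\to0,\tag{3}$$
$$0\to p^*R\to q^*S\to p^*(R(2))\otimes L^{-1}\to0.\tag{4}$$

*Proof.* Sequence (3) is the tautological sequence $0\to\ell\to\Pi\to\Pi/\ell\to0$.

For a null flag we have $\ell\cdot\Pi=0$, that is, $\Pi\subset S_\ell$. So $p^*R$ is a subbundle of $q^*S$. Dualizing and twisting gives a surjection
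$$q^*S\cong q^*S^\vee\otimes\mathcal O(0,-1)\twoheadrightarrow p^*R^\vee\otimes\mathcal O(0,-1)\cong p^*(R(2))\otimes L^{-1}.$$
It kills $p^*R$, because on each fibre of $p$ the composite is a map $\mathcal O^2\to\mathcal O(-1)^2$ on $\mathbb P^1$. Comparing ranks shows that (4) is exact.

Restrict (3) to a fibre of $p$ and (4) to a fibre of $q$. In each case the middle term is trivial and the subbundle has degree $-1$. So neither sequence splits. ∎

Put $\mathcal V=\sigma_{-*}\sigma_+^*\mathcal R$ and $\mathcal W=\sigma_{+*}\sigma_-^*\mathcal S$. Pull (3) and (4) back to $Y$, where $L^{-1}$ becomes $\mathcal O(E)$, and push them forward by $\sigma_-$ and $\sigma_+$ respectively. These are blow-ups of smooth centres of codimension two, so $\mathbf R\sigma_{\pm*}\mathcal O=\mathbf R\sigma_{\pm*}\mathcal O(E)=\mathcal O$. By the projection formula, the higher direct images of all terms vanish, and we get exact sequences of vector bundles
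$$0\to\mathcal O(-1)\to\mathcal V\to\mathcal O(2)\to0\quad\text{on }Y_-,\tag{5}$$
$$0\to\mathcal R\to\mathcal W\to\mathcal R(2)\to0\quad\text{on }Y_+.\tag{6}$$
On $U$ these are the pull-backs of (3) and (4). Pull-back from $\mathbf F$ to $U$ is injective on $\operatorname{Ext}^1$, being the inclusion of the summand $k=0$ in (2). So (5) and (6) do not split.

For $m\in\{0,1\}$ define
$$T_+=\mathcal N\oplus\mathcal R(m)\oplus\mathcal R(m+1)\oplus\mathcal W,\qquad T_-=\mathcal N\oplus\mathcal V(-m)\oplus\mathcal V(-m-1)\oplus\mathcal S.$$
On $U$ we have $\mathcal R=\mathcal V$ and $\mathcal W=\mathcal S$ by construction. Also $\mathcal O_{Y_+}(a)\cong\mathcal O_{Y_-}(-a)$ there, since $\pi^*L$ is trivial on $U$. Thus $T_+|_U\cong T_-|_U$. The complement of $U$ in $Y_\pm$ has codimension two, so
$$\Lambda:=\operatorname{End}(T_+)=\operatorname{End}(T_+|_U)\cong\operatorname{End}(T_-).$$
Steps 2–4 show that these bundles are tilting. Step 5 matches them with the table.

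### Step 2. Vanishing on $Y_+$

For $b\ge0$ put $B_{a,b}=(\operatorname{Sym}^bR^\vee)(a)=\mathbf Rp_*\mathcal O(a,b)$. It has the same cohomology as $\mathcal O(a,b)$. We call a bundle *acyclic* if all its cohomology vanishes.

**(i)** *If $a\ge-1$, then $B_{a,b}$ has no higher cohomology.* This is Kodaira vanishing on $\mathbf F$.

**(ii)** *$B_{-2,b}$ is acyclic for $b=0,1,2$, and $\mathbf R\Gamma(B_{-2,3})=\mathbb C[-1]$.* Indeed $\omega_{\mathbf F/\mathbf Q}=\mathcal O(-2,3)$, so $\mathbf Rq_*\mathcal O(-2,b)=\mathcal O_{\mathbf Q}(b-3)[-1]$.

**(iii)** *$B_{-3,1}$ and $B_{-3,2}$ are acyclic.* Their Serre duals on $\mathbf G$ are $B_{-1,1}$ and $B_{-2,2}$. The first is acyclic because $\mathbf Rq_*\mathcal O(-1,1)=0$, and the second by (ii).

**Lemma 2.** *Among the six bundles $\mathcal O(-1),\mathcal O,\mathcal O(1),\mathcal R,\mathcal R(1),\mathcal R(2)$ on $Y_+$, the only non-zero higher Ext group is $\operatorname{Ext}^1(\mathcal R(2),\mathcal R)=\mathbb C$.*

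*Proof.* The Hom bundles are the pull-backs of
$$\mathcal Hom(\mathcal O(s),\mathcal O(t))=B_{t-s,0},\qquad \mathcal Hom(\mathcal O(s),R(j))=B_{j-s-1,1},$$
$$\mathcal Hom(R(i),\mathcal O(t))=B_{t-i,1},\qquad \mathcal Hom(R(i),R(j))=B_{j-i,0}\oplus B_{j-i-1,2},$$
where $-1\le s,t\le1$ and $0\le i,j\le2$. Every summand $B_{a,b}$ has $b\le2$. All have $a\ge-2$, except $B_{-3,1}$ and $B_{-3,2}$. The latter occurs just once, in $\mathcal Hom(R(2),R)$.

Since $\pi_{+*}\mathcal O=\bigoplus_{k\ge0}B_{k,k}$, the Clebsch–Gordan formula gives
$$H^n(Y_+,\pi_+^*B_{a,b})=\bigoplus_{k\ge0}\ \bigoplus_{r=0}^{\min(b,k)}H^n(\mathbf G,B_{a+k+r,\;b+k-2r}).$$
For $n>0$, only terms with $a+k+r\le-2$ can contribute, by (i). Those with $k=0$ vanish by (ii) and (iii). This leaves $a=-3$, $k=1$, $r=0$, which gives $B_{-2,b+1}$. By (ii), it contributes nothing if $b=1$, and a one-dimensional $H^1$ if $b=2$. ∎

Since (6) does not split, both connecting maps
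$$\operatorname{End}(\mathcal R(2))\to\operatorname{Ext}^1(\mathcal R(2),\mathcal R)\leftarrow\operatorname{End}(\mathcal R)$$
are surjective. The long exact sequences of (6) therefore give $\operatorname{Ext}^{>0}(\mathcal E,\mathcal W)=0=\operatorname{Ext}^{>0}(\mathcal W,\mathcal E)$ for each of the six bundles $\mathcal E$. Using (6) once more gives $\operatorname{Ext}^{>0}(\mathcal W,\mathcal W)=0$. Only one of $\mathcal R$ and $\mathcal R(2)$ appears in the definition of $T_+$, so
$$\operatorname{Ext}^{>0}(T_+,T_+)=0.$$

### Step 3. Vanishing crosses the flop

By Step 2 and (1), we have $\operatorname{RHom}_A(\Lambda,A)\cong\Lambda$. Since $A$ is Gorenstein, $\Lambda$ is a maximal Cohen–Macaulay $A$-module. In particular it has depth 7 at $\mathfrak m$. Its sheaf on $X$ restricts to $\mathcal End(T_-)|_U$, so
$$H^i(U,\mathcal End(T_-))=H^{i+1}_{\mathfrak m}(\Lambda)=0\qquad\text{for }1\le i\le5.\tag{7}$$

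**Lemma 3.** *Let $\mathcal E$ be a direct summand of $\mathcal End(T_-)$, for either value of $m$. Suppose that $\mathcal E$ has the form $\pi_-^*D$ or $\mathcal V\otimes\pi_-^*D$, with $D$ a bundle on $\mathbf Q$. Then $H^{>0}(Y_-,\mathcal E)=0$.*

*Proof.* By Step 1 and the projection formula, $\mathcal E=\mathbf R\sigma_{-*}\pi^*M$, where $M=q^*D$ or $M=p^*R\otimes q^*D$. So (2) gives
$$H^i(Y_-,\mathcal E)=H^i(Y,\pi^*M)\subset H^i(U,\mathcal E).$$
For $1\le i\le5$ the right side vanishes by (7). For $i>5$ the left side vanishes, because $Y_-$ is affine over the fivefold $\mathbf Q$. ∎

The bundle $\mathcal V$ has rank two and determinant $\mathcal O(1)$, so $\mathcal V^\vee\cong\mathcal V(-1)$. Lemma 3 therefore covers every pair of summands of $T_-$ in which at most one member is a twist of $\mathcal V$.

It remains to treat $\operatorname{Ext}^{>0}(\mathcal V,\mathcal V(c))$ for $|c|\le1$. By (5), the bundle $\mathcal Hom(\mathcal V,\mathcal V(c))$ is an extension of $\mathcal V(c+1)$ by $\mathcal V(c-2)$. Both are summands of
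$$\mathcal Hom(\mathcal N,\mathcal V(-2))\oplus\mathcal Hom(\mathcal V(-2),\mathcal N)\cong\bigoplus_{a=-3}^{2}\mathcal V(a),$$
which has no higher cohomology by Lemma 3 with $m=1$. Hence, for both values of $m$,
$$\operatorname{Ext}^{>0}(T_-,T_-)=0.$$

### Step 4. Generation crosses the flop

The category $\langle T_-\rangle$ contains $\mathcal S,\mathcal O(-1),\mathcal O,\mathcal O(1)$. By twists of (5), it also contains $\mathcal O(2),\mathcal O(-2)$ if $m=0$, and $\mathcal O(-2),\mathcal O(-3)$ if $m=1$. So $T_-$ generates, by Kapranov's theorem with $j=m+2$ and the affineness of $\pi_-$. Thus $T_-$ is tilting, and $\Lambda$ has finite global dimension.

Now let $J$ be any line bundle on $Y_+$. The complex $\operatorname{RHom}(T_+,J)$ lies in $D^b(\operatorname{mod}\Lambda)$, so it is perfect. Hence
$$J'=\operatorname{RHom}(T_+,J)\otimes^{\mathbf L}_\Lambda T_+$$
lies in $\langle T_+\rangle$. Complete the evaluation map to a triangle
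$$J'\to J\to J''\to J'[1].$$
Since $\operatorname{RHom}(T_+,T_+)=\Lambda$, the first arrow becomes an isomorphism under $\operatorname{RHom}(T_+,-)$. Thus $\operatorname{RHom}(T_+,J'')=0$, and so $\operatorname{RHom}(J',J'')=0$. By (1), also $\operatorname{RHom}(J'',J')=0$. The triangle therefore splits: $J\cong J'\oplus J''$.

The $A$-module $\operatorname{Hom}(T_+,J)$ has positive rank, because $Y_+\to X$ is birational. So $J'\ne0$. A line bundle is indecomposable, so $J\cong J'\in\langle T_+\rangle$. Thus $\langle T_+\rangle$ contains every line bundle, and $T_+$ is tilting.

### Step 5. Conclusion

By Lemma 2, the extension defining $\Sigma$ is unique. For $\mathcal P$, the relevant group is
$$H^1(Y_-,\mathcal O(-3))=\bigoplus_{k\ge0}H^1(\mathbf F,\mathcal O(k,k-3)).$$
The term $k=0$ is $H^1(\mathbf Q,\mathcal O(-3))=0$. The term $k=1$ is $H^1(\mathbf F,\omega_{\mathbf F/\mathbf G})=\mathbb C$. The others vanish by Kodaira. So this extension is unique too.

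Since (5) and (6) do not split, $\mathcal V\cong\mathcal P(1)$ and $\mathcal W\cong\Sigma(1)$. The pairs with $m=0$ and $m=1$ are therefore the rows ♣ and ♦.

The isomorphism $\mathcal S^\vee\cong\mathcal S(1)$ gives $\mathcal W^\vee\cong\mathcal W(-1)$ on $U$. This extends to $Y_+$ across codimension two, so $\Sigma(1)^\vee\cong\Sigma$. We also have $\mathcal R^\vee\cong\mathcal R(1)$ and $\mathcal P^\vee\cong\mathcal P(1)$. Hence the rows ♠ and ♥ are the duals of ♣ and ♦. They too consist of tilting bundles that agree on $U$, and their endomorphism algebras are the opposite algebras.

Finally, fix any row. The tilting theorem gives the stated equivalences. Since $A$ is normal and $X\setminus U$ is a point, $M=H^0(U,T_+)$ is a reflexive $A$-module with $\operatorname{End}_A(M)=\Lambda$. This algebra is maximal Cohen–Macaulay by Step 3, and has finite global dimension by the tilting theorem. So it is an NCCR. ∎

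**Remark.** By Step 4 and (6), the thick subcategory generated by the six bundles of Lemma 2 contains every $\mathcal O_{Y_+}(a)$. Restricting to the zero section shows that $\mathcal O(-1),R,\mathcal O,R(1),\mathcal O(1),R(2)$ generate $D^b(\mathbf G)$. After dualizing, this recovers the fullness of Kuznetsov's collection [K1].
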